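# Register Minimization for Tropical Cost Register Automata: Decidable with Three Registers, Undecidable with Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tropical cost register automata (CRAs) compute integer-valued functions of strings by updates such as $x:=\min(y+1,z)$. Register minimization asks whether a CRA with $k$ registers has an equivalent CRA with fewer. It is known to be decidable for $k=2$ and undecidable for $k\ge7$. We settle all remaining cases. First, we show that three registers are needed exactly when either all three can matter while far apart, or the function contains a pumping pattern that we call a fork. Both obstacles have finite certificates, so the register complexity of a three-register CRA is computable. Second, we show that the problem is undecidable for every $k\ge4$.

## 1 Introduction

A telephone company meters a customer under two tariffs during a trial period. A call of type $a$ costs one dollar under the second tariff only, and a call of type $b$ costs one dollar under the first only. When the trial ends ($\#$), the company makes three offers:

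1. the cheaper total;
2. the second total, capped at one dollar above the cheaper;
3. the cheaper total, plus one dollar for each later day ($c$).

A final letter chooses an offer. A machine $M_1$ computes the bill with three registers, initially zero, by the updates

$$a:\ y:=y+1,\qquad b:\ x:=x+1,\qquad c:\ z:=z+1,$$
$$\#:\ (x,y,z):=(\min(x,y),\ \min(x+1,y),\ \min(x,y)).$$

It outputs $x$, $y$ or $z$ according to the final letter.

Does $M_1$ need three registers? For machines without $\min$, Alur and Raghothaman [7] answer such questions by *separation*. Registers that matter and can be driven far apart must be kept distinct. Otherwise some difference is bounded, and the finite control can store it. In $M_1$, register $z$ is unused before $\#$, and $|x-y|\le1$ afterwards, which suggests that two registers suffice. They do not: to know $y-x$, the control would have to know whether there were more $a$'s than $b$'s.

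We extend the separation method to machines with $\min$, and prove the following.

**Theorem 1.** *The problem of deciding whether a tropical CRA with $k$ registers is equivalent to one with fewer registers is decidable if $k\le3$, and undecidable for every fixed $k\ge4$.*

Two difficulties arise that are absent from [7]. The first is the obstacle seen in $M_1$, which we call a *fork*. We show that separation and forks are the only obstacles to saving one register out of three. The second is that the two differences between three registers can simulate a two-counter machine, so the reachable valuations cannot be computed. Nevertheless, we show that separation always has a finite certificate.

### Related work

CRAs were introduced in [6]. With linear tropical updates they are as expressive as min-plus weighted automata, and one-register CRAs are the deterministic weighted automata. Almagor, Arbel and Sheinvald proved determinizability decidable [1] and primitive recursive [2], which covers $k=2$. They also proved register minimization undecidable for $k\ge7$ [3]. That is the closest earlier result, and it leaves $k=3,4,5,6$ open. Over a one-letter alphabet the problem is coNP-complete [5].

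Minimization is decidable for additive updates [7], over suitable groups [10], and over the rationals [9]. The last result uses invariants that are finite unions of subspaces, following [8]. Our finite families of tropical lines are an analogue of these invariants, and the geometry of such lines is standard [11]. Our undecidability proof follows [4] in charging a cost for each wrong guess in a counter machine simulation.

### Outline of the paper

Section 2 defines the model. Section 3 characterizes when three registers can be reduced to two. Section 4 makes this characterization effective, and Section 5 proves undecidability.

## 2 Tropical Cost Register Automata

Let $\mathbb Z_\infty=\mathbb Z\cup\{\infty\}$. Products of vectors and matrices are min-plus products. Scalar multiples and sums of vectors have their ordinary meaning.

**Definition 2.** A CRA $M$ consists of a deterministic finite automaton $(Q,\Sigma,\delta,q_0)$, a finite set $V$ of registers, update matrices $\mu(q,a)\in\mathbb Z_\infty^{V\times V}$, an initial valuation $c_0\in\mathbb Z_\infty^V$, and output vectors $\nu(q)\in\mathbb Z_\infty^V$.

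Extend $\delta$ and $\mu$ to strings. The valuation after $u$ is $c_u=c_0\,\mu(q_0,u)$. The *suffix summary* of $v$ in state $q$ is $d_{q,v}=\mu(q,v)\,\nu(\delta(q,v))$. The function $f$ computed by $M$ is given by
$$f(uv)=\min_{i\in V}\big(c_u(i)+d_{q,v}(i)\big),\qquad q=\delta(q_0,u).$$
The *register complexity* of $f$ is the least number of registers of a CRA computing it.

Initial and output constants can be folded into the updates, so conventions about them affect only the value on the empty string.

### Lines

The *residual* of $f$ by $u$ is $f_u(v)=f(uv)$. The *derivative* of a function $F$ is $(u^{-1}F)(v)=F(uv)$. A *shift* adds an integer constant, and a *point* is a function up to shifts. The *domain* of a function is the set where it is finite, and the *null* function has empty domain. The *distance* between two points is $\sup(F-F')-\inf(F-F')$ if they have the same domain, and $\infty$ otherwise.

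The *line* generated by $g$ and $h$ is
$$L(g,h)=\{\min(x+g,\ y+h): x,y\in\mathbb Z_\infty\}.$$
We also call it the *segment* between $g$ and $h$. We use the same terms for finite vectors, and for tuples of functions, viewed as functions on $\Sigma^*\times\{1,\dots,m\}$.

**Lemma 3.** *If a two-register CRA computes $f$, then the residuals by all strings leading to the same state lie on one line. Conversely, suppose that a finite family of lines has a member containing $f$, and that each derivative by a letter maps each member into some member. Then a two-register CRA computes $f$.*

*Proof.* In state $q$, the line is generated by the two functions $v\mapsto d_{q,v}(i)$. For the converse, take the lines as states and the coefficients $x,y$ as registers. Expressing $a^{-1}g$ and $a^{-1}h$ in the generators of the next line gives the update matrix. The output vector is $(g(\epsilon),h(\epsilon))$. ∎

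Apart from the null function, the points of $L(g,h)$ are $p_N=\min(g,N+h)$ for $N\in\mathbb Z$, together with $p_{+\infty}=g$ and $p_{-\infty}=h$. We call $N$ the *parameter*. We have
$$p_{N+1}=p_N+\mathbf 1_{S_N},\qquad S_N=\{v:g(v)>N+h(v)\}.$$
The *steps* $S_N$ decrease with $N$. A step is *trivial* if it is empty or is the whole domain of $p_N$.

**Lemma 4.**

*(a) A line is closed under minima, shifts and pointwise limits. The segment between two of its points consists of the points with intermediate parameters, and the null function. Every subset of a line lies in a least line, its* hull, *and a derivative maps the hull of a set into the hull of its image.*

*(b) Points of a line that are at finite distance from one another can be numbered by integers so that distances are differences of numbers and segments are intervals.*

*(c) Suppose functions with a common domain are indexed by an interval of $\mathbb Z$, and their successive differences are the indicators of a decreasing family of sets. Then they lie on a line, in this order.*

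*Proof.* (a) Closure under minima and shifts, and the description of segments, follow by expanding the definitions. In a convergent sequence, the coefficient of a non-null generator is bounded below, so the coefficients converge on a subsequence. The hull is the segment between the infimum and the supremum of the parameters. It is obtained from the set by minima, shifts and limits, all of which commute with derivatives.

(b) Trivial steps occur only at the two ends of $\mathbb Z$ and do not change the point. The other steps are nested, so each adds one to the distance. If $g$ or $h$ is at finite distance from another point of the line, it equals $p_N$ for some finite $N$.

(c) Extend the sequence to all of $\mathbb Z$ by trivial steps. Take $g=\lim_{N\to\infty}p_N$ and $h=\lim_{N\to-\infty}(p_N-N)$. ∎

A *ray* is a sequence $r_N=\min(g,N+h)$, $N\in\mathbb N$, with no trivial steps. All but finitely many points of a line lie on at most two rays. By Lemma 4, two rays with infinitely many common points eventually coincide, up to a translation of the index.

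### Schemes

A *scheme* is an expression $S=w_0\tau_1^*w_1\cdots\tau_m^*w_m$, over letters or along a path of a graph. Its *instance* $S(\mathbf x)$ repeats $\tau_i$ exactly $x_i$ times. We use two published results.

* The sets definable in Presburger arithmetic are effectively the semilinear sets, and this logic is decidable [12]. Context-free languages have effectively semilinear Parikh images [15]. Consequently, the entries of the matrix product along $S(\mathbf x)$ are effectively Presburger-definable functions of $\mathbf x$: path weights are semilinear, and minima are definable.
* **Flatness** [13]. For every vector addition system with states (VASS) with at most two counters, there is a finite set of schemes with the following property. Whenever one configuration is reachable from another, it is reachable along an instance of one of these schemes.

A *one-counter system* has finitely many low configurations, and configurations $(r,N)$ with $r$ from a finite set and $N$ above a threshold. From $(r,N)$, a letter either changes $r$ and adds a constant to $N$, or leads to a fixed configuration. This behaviour depends only on $r$ and the letter.

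Flatness extends to such systems. A shortest run visits low configurations, and uses transitions of the second kind, boundedly often, and in between it is a VASS run. The runs along each scheme are Presburger-definable.

## 3 Characterizing the Register Complexity

In this section, $M$ has three registers and computes $f$.

**Definition 5.** Register $i$ is *essential* in $(q,c)$ if, for some $v$,
$$c(i)+d_{q,v}(i)<c(j)+d_{q,v}(j)\quad\text{for all } j\ne i.$$
The machine is *3-separable* if, for every $b$, some reachable $(q,c)$ has all three registers essential and pairwise more than $b$ apart.

This is the separability of [7], with liveness replaced by a condition that takes $\min$ into account.

**Definition 6.** A *fork* of $f$ consists of a scheme $S$, three vectors $\mathbf x^1,\mathbf x^2,\mathbf x^3$ of positive integers, and schemes $S_1,\dots,S_l$, with the following property. For every $t\ge1$, there are instances $v_j$ of $S_j$ such that the three vectors
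$$\big(f(S(t\mathbf x^i)\,v_j)\big)_{j\le l},\qquad i=1,2,3,$$
do not lie on a line.

For $M_1$, take the strings $a^{2t}b^t\#c^t$, $a^{2t}b^t\#c^{3t}$ and $a^tb^{2t}\#c^{2t}$, with the three final letters as suffixes. Up to shifts they give $(0,1,t)$, $(0,1,3t)$ and $(0,0,2t)$. None of these lies on the segment between the other two, so this is a fork.

**Theorem 7.** *The register complexity of $f$ is three if and only if $M$ is 3-separable or $f$ has a fork.*

We prove one direction in each of the next two subsections.

### 3.1 Separability and forks force three registers

**Lemma 8.** *If $M$ is 3-separable or $f$ has a fork, then no two-register CRA computes $f$.*

*Proof.* Suppose a two-register CRA $D$ with $s$ states computes $f$. For any string $\tau$, the strings $\tau^n$ act alike on the states of $D$ for all positive multiples $n$ of $s!$. Thus the three strings of a fork, for $t=s!$, lead to the same state. This contradicts Lemma 3.

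Suppose $M$ is 3-separable. Choose three witnesses that lead to the same state $q$ of $M$ and the same state of $D$. We can choose them so that no pair of registers has the same difference in two of them. By Lemma 3, one residual lies on the segment between the other two. Call its valuation $c$, and the other valuations $c'$ and $c''$. Then some $\tilde c=\min(\alpha+c',\beta+c'')$ computes from $q$ the same function as $c$.

Evaluate this function on a suffix showing that $i$ is essential in $c$. This gives $\tilde c(i)\ge c(i)$, for each $i$. On that suffix, therefore, no register of $\tilde c$ other than $i$ can attain the minimum, and so $\tilde c(i)=c(i)$. Two of the three entries of $\tilde c=c$ come from the same term of the minimum. Their difference is then the same in $c$ as in $c'$ or $c''$, a contradiction. ∎

### 3.2 Otherwise a register can be eliminated

#### Intuition

Assume that $M$ is not 3-separable. Its residuals then lie on finitely many lines, and letters move them as they would move a single counter. A finite control cannot know the counter, but it may be able to name a line containing the current residual. This fails if neighbouring counter values can be sent far out along two different rays. In that case we find a fork.

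#### The residuals form a one-counter system

Let $X$ be the set of all shifts of residuals of $f$.

**Lemma 9.** *$X$ is contained in finitely many lines.*

*Proof.* Put $f_{q,i}(v)=d_{q,v}(i)$, and let $b$ be a bound for which separability fails. A register that is not essential can be dropped without changing the residual, which then lies in some $L(f_{q,i},f_{q,j})$. Otherwise two registers differ by some $e$ with $|e|\le b$. The residual then lies in some $L(\min(f_{q,i},e+f_{q,j}),f_{q,l})$. ∎

**Lemma 10.** *Let $Y$ be a set of functions, or of tuples, that is closed under shifts and derivatives and is contained in finitely many lines. There are finitely many disjoint rays, each meeting $Y$ infinitely often, that contain all but finitely many points of $Y$. Derivatives act on the points of $Y$ as in a one-counter system, with the index along a ray as the counter.*

*Proof.* Take the rays of the given lines, and discard those meeting $Y$ finitely often. Identify rays that eventually coincide, and remove initial parts to make the rest disjoint.

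For such a ray and a letter $a$, we have $a^{-1}r_N=\min(a^{-1}g,N+a^{-1}h)$. For large $N$, this is either a fixed point or a ray. In the second case it meets $Y$ infinitely often, so it eventually coincides with a ray on our list. ∎

Apply this to $X$. The *height* of $r_N$ is $N$, and the remaining points have height $0$. By flatness, the heights of the points of $X$ on each ray form an ultimately periodic set. Fix a common period $\pi$, and a threshold $T_0$ above which both periodicity and the one-counter rules hold.

Let $X_{m,C}$ be the set of $m$-tuples from $X$ that have a common domain and differ pointwise by at most $C$. It is closed under derivatives and common shifts.

**Lemma 11.** *Up to a common shift, all but finitely many members of $X_{m,C}$ have the form $(r^j_{N+s_j}+e_j)_{j\le m}$. Here the $r^j$ are rays of $X$, and the $s_j,e_j$ are bounded. In particular, Lemma 10 applies to $X_{m,C}$.*

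*Proof.* Group the tuples by the ray, or exceptional point, of each component. Compare a tuple with a fixed tuple of its group. The distances between corresponding components differ from one another by at most $4C$. Hence the heights within a tuple differ by a bounded amount. Tuples of bounded height are finite in number, up to a common shift.

Write the components of any other tuple as $r^j_{N_j}+e_j$, where $r^j_N=\min(g^j,N+h^j)$. Choose $v$ with $g^j(v)$ finite. At $v$, component $j$ is $e_j+O(1)$, and component $i$ is at least $e_i-O(1)$. So $e_i\le e_j+O(1)$ for all $i,j$. ∎

For $T\ge T_0$, let $E_T\subseteq X_{2,\pi}$ consist of all derivatives, by strings, of the pairs $(r_N,r_{N+\pi})$ with $N\ge T$ and $r_N\in X$. A pair is *aligned* if its components are the same point or lie on the same ray of $X$.

#### Putting it together

**Lemma 12.** *If, for some $T$, the non-aligned pairs of $E_T$ have bounded heights, then a two-register CRA computes $f$.*

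*Proof.* Choose $T_1\ge T+\pi$ above those heights, and call a point *high* if its height exceeds $T_1$. Call two points *adjacent* if they form a pair of $E_T$.

A *chain* is a finite or infinite sequence of distinct points of $X$ that lie in order along a line, with consecutive points adjacent. A single point is a chain. The derivative of a chain is again a chain, once repetitions are removed.

The neighbours of a high point in a chain lie on its ray. By Lemma 4(a), heights are monotone through that point. So each maximal block of high points lies on one ray and, in the direction of increasing height, continues to the end of the chain.

We *saturate* a chain as follows.

* If all its points are high, they lie on one ray $r$. Replace the chain by $r_N,r_{N+\pi},\dots$, where $T\le N<T+\pi$ and $r_N\in X$.
* Otherwise, prolong each end that stops at a high point $r_N$ by $r_{N+\pi},r_{N+2\pi},\dots$.

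The second operation produces a chain. Indeed, orient the old line towards that end. The last two points lie on $r$, so the last step is a step of $r$. The later steps of $r$ are subsets of it, and Lemma 4(c) applies.

In both cases the new hull contains the old one. The new hull is determined by the points that are not high and by at most two rays. So saturated chains have only finitely many hulls.

One of these hulls contains $f$. By Lemma 4(a), a derivative maps the hull of a saturated chain into the hull of its saturated image. Lemma 3 completes the proof. ∎

**Lemma 13.** *If, for every $T$, the non-aligned pairs of $E_T$ have unbounded heights, then $f$ has a fork.*

*Proof.* Follow a pair $(r_N,r_{N+\pi})$ to the last moment before it first becomes non-aligned. At that moment its heights are at most $T_0+\pi$, since otherwise the one-counter rules would keep it aligned. By pigeonhole, there are a ray $r$ and a fixed pair $P$ such that:

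* $P$ is a derivative of $(r_N,r_{N+\pi})$, up to a shift, for infinitely many $N$ with $r_N\in X$;
* $P$ has non-aligned derivatives of unbounded height.

Apply flatness to $X$ and $X_{2,\pi}$. A semilinear set on which a coordinate is unbounded contains an arithmetic progression along which that coordinate grows. We thus obtain strings $\alpha(n)$, $\beta(n)$ and $\gamma(n)$, each an instance of a fixed scheme with exponents affine in $n$, and constants $\Delta_1,\Delta_2>0$, such that, up to shifts:

* $\alpha(n)$ leads from $f$ to $r_N$, where $N=N_0+n\Delta_1$;
* $\beta(n)$ leads from $(r_N,r_{N+\pi})$ to $P$, for the same $N$;
* $\gamma(n)$ leads from $P$ to a pair $(B_n,B_n')$, where $B_n$ has height $H_0+n\Delta_2$ on one fixed ray and $B'_n$ lies on a different ray.

Fix $\kappa>\pi$, and for $t\ge1$ put $n=\kappa t$. Consider the strings
$$\alpha(n)\beta(n)\gamma(n),\qquad \alpha(n)\beta(n)\gamma(3n),\qquad \alpha(2n)\beta(n)\gamma(2n).$$
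They have the form required of a fork, once constant exponents are absorbed into the scheme. Their residuals are $B_n$, $B_{3n}$ and some $Z$.

The segment between $B_n$ and $B_{3n}$ contains $B_{2n-\kappa}$, $B_{2n}$ and $B_{2n+\kappa}$. The point $r_{N+\pi}$ lies between $r_N$ and $r_{N+n\Delta_1}$. Taking derivatives shows that $B'_{2n}$ lies between $B_{2n}$ and $Z$. Hence the members of the triple
$$(B_{2n-\kappa},\ B_{2n+\kappa},\ B'_{2n})$$
are min-plus combinations of the three residuals.

This triple does not lie on a line. Indeed, $B'_{2n}$ is within distance $\pi$ of $B_{2n}$, whereas the other two members are at distance $\kappa\Delta_2>\pi$ on either side. On a common line, Lemma 4(b) would put $B'_{2n}$ between them, and hence on their ray.

Suitably shifted, the triple belongs to $X_{3,C}$, for a $C$ independent of $t$. Whether a triple $(F_1,F_2,F_3)$ with a common domain lies on a line depends only on the set of patterns
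$$(F_1(v)-F_3(v),\ F_2(v)-F_3(v)).$$
There are at most $(2C+1)^2$ patterns. By flatness of $X_{3,C}$, each pattern that occurs does so on an instance of one of finitely many fixed schemes. Take $(2C+1)^2$ copies of each of these schemes as $S_1,\dots,S_l$.

On suitable instances, the triple does not lie on a line, and so neither do the three residuals. ∎

Lemmas 8, 12 and 13 prove Theorem 7.

## 4 Computing the Register Complexity

The algorithm searches in parallel for an equivalent two-register machine, a fork, and a certificate of separability. A proposed fork can be checked in Presburger arithmetic. We now treat the other two searches.

### 4.1 Equivalence with a two-register machine is decidable

**Lemma 14.** *It is decidable whether a CRA $M$, with any number of registers, is equivalent to a two-register CRA $D$.*

*Proof.* Describe a valuation of $D$ by its minimum $m$, its difference $N$, and finite information about order and infinite entries. Then $N$ evolves as in a one-counter system. Each step adds to $m$ a constant, or adds $N$ plus a constant while resetting $N$.

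Let $\gamma$ consist of a state $q$ of $M$ and a configuration of $D$. Write $D_\gamma$ for the function that $D$ computes from there, and put
$$\varphi_i(\gamma)=\sup\{D_\gamma(v)-d_{q,v}(i): d_{q,v}(i)<\infty\}\in\mathbb Z\cup\{\pm\infty\}.$$

A one-counter automaton can guess the initial $N$, the string $v$, and a weighted path through the registers of $M$, while simulating $D$. It adds $N$ to the output by counting down. By Parikh's theorem, $\varphi_i$ is effectively Presburger-definable.

Now $M\ge D$ holds on all strings exactly when $c_0(i)\ge\varphi_i(\gamma_\epsilon)$ for all $i$. Check this, and suppose it holds. Then $c_u(i)\ge\varphi_i(\gamma_u)$ for all $u$. Call $i$ *tight* after $u$ if these values are equal and finite.

Whenever $\mu(q,a)(i,j)$ is finite, the definition of $\varphi$ gives
$$\varphi_j(\gamma_{ua})\le\varphi_i(\gamma_u)+\mu(q,a)(i,j).$$
Hence $j$ is tight after $ua$ exactly when equality holds here for some $i$ that is tight after $u$. Likewise, when $D(u)$ is finite, $M(u)=D(u)$ exactly when some tight $i$ has $\varphi_i(\gamma_u)+\nu(q)(i)=D(u)$.

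These conditions do not depend on $m$, and they are ultimately periodic in $N$. So a one-counter automaton can maintain the set of tight registers, and equivalence reduces to its reachability problem. ∎

### 4.2 Separability has finite certificates

#### Intuition

Modulo constants, a valuation of three registers is a point of a plane. Three lines through the origin, on which two registers agree, cut this plane into six sectors. Deep inside a sector, the machine behaves as a VASS with two counters. The difficulty lies in runs that bounce between the walls of the sectors.

We do not compute where such runs go exactly. We certify only the directions in which they escape to infinity. This suffices because updates never amplify errors, and because an inexact direction leaves enough freedom to break ties between registers.

#### Planar systems

A *planar system* is a finite directed graph with finitely many initial configurations. Each edge carries a $3\times3$ matrix $A$ with a finite entry in every column. A configuration is a pair $(p,c)$ of a vertex and a vector in $\mathbb Z^3$, and an edge maps $c$ to $cA$. We assume that all vertices are reachable. All vectors are taken modulo adding a constant.

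Put $\|c\|=\max c-\min c$. Updates are monotone and commute with adding constants, so
$$\|cA-c'A\|\le\|c-c'\|. \tag{1}$$

A three-register CRA yields two planar systems.

* The *forward system* generates the non-null valuations $c_u$.
* The *backward system* generates the non-null summaries $d_{q,v}$. It starts from the vectors $\nu(q)$ and follows transitions in reverse, with transposed matrices.

In both, a vertex is a pair $(q,J)$, where $J$ is the set of finite entries. Entries outside $J$ are filled with a copy of a fixed entry in $J$, and are never read.

Let $W$ bound the absolute values of all finite matrix entries, and the norms of the initial vectors. The *depth* of a vector is the least distance between two of its entries. A step increases depth by at most $2W$. A configuration is *deep* if its depth exceeds $2W$, and *shallow* otherwise. Its two *gaps* are the differences between consecutive entries in sorted order.

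Let $c$ be deep, and let $\sigma(j)$ be the register of least value with $A(\sigma(j),j)$ finite. Then $\sigma(j)$ is the unique minimizer in the expression for $(cA)(j)$. If $\sigma$ is not injective, $cA$ is shallow. Otherwise the ordering is inherited, and the gaps change by constants.

Thus paths through deep configurations are the runs of a VASS. Its states are the pairs of a vertex and an ordering, and its two counters are the gaps minus $2W+1$. We use two properties of these runs.

* **(V1)** In the forward system, if $j$ is essential after a VASS step, then $\sigma(j)$ is essential before it. This follows from uniqueness of the minimizer.
* **(V2)** Call the ends of the fixed paths and cycle powers in a scheme its *checkpoints*. Suppose we change the starting gaps and the positive exponents of a run, keeping those exponents positive and lowering no gap at any checkpoint. The result is still a run. For a cycle power, its first and last iterations remain valid, and the others follow by convexity.

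#### Certified directions

Let $e,e'\in\mathbb Q^3$. A *move* $(p,e)\Rightarrow(p',e')$ is witnessed by a rational $\lambda>0$, vectors $b,b'\in\mathbb Z^3$, and a finite set of schemes. We require $\lambda e$ and $\lambda e'$ to be integral. We also require that, for every $t\in\mathbb N$, some instance leads from $(p,b+t\lambda e)$ to $(p',b'+t\lambda e')$. A witness can be checked in Presburger arithmetic.

**Definition 15.** The *certified* pairs $(p,e)$ form the least set obeying these rules.

1. Every $(p,0)$ is certified.
2. The set is closed under moves, and under multiplying $e$ by positive rationals.
3. If a sequence of moves leads from $(p,e)$ to $(p,\alpha e)$ with $\alpha>1$, then $(p,e)$ is certified.
4. If $(p,e)\Rightarrow(p,e)$ has a witness with $\lambda=1$ and $b'=b+e$, then $(p,e)$ is certified.

This set is recursively enumerable.

**Lemma 16.** *If $(p,e)$ is certified, then there are reachable configurations $(p,c_t)$, $t\in\mathbb N$, with $\|c_t-te\|=o(t)$.*

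*Proof.* By rounding and (1), each move has a constant $K$ with the following property. For every real $s\ge0$ and every $c$, some path leads from $(p,c)$ to a configuration $(p',c')$ with
$$\|c'-se'\|\le\|c-se\|+K.$$
This handles rule 2, and rule 1 is immediate.

For rule 3, let $j=\lfloor\log_\alpha t\rfloor$. A fixed reachable vector at $p$ is within $O(1)$ of $t\alpha^{-j}e$. Going $j$ times around the sequence of moves reaches $te$ with error $O(\log t)$.

For rule 4, there is a path from $b$ to $b+te$. Apply it to a fixed reachable vector. By (1), the error is bounded. ∎

The next lemma shows that these rules capture all growth along a wall.

**Lemma 17.** *Let $e\in\{0,1\}^3$ be non-constant. If $(p,o+Ne)$ is reachable for infinitely many $N\in\mathbb N$, then $(p,e)$ is certified.*

*Proof.* Enlarge $W$ so that $W\ge\|o\|$. This does not affect Definition 15. A *wall* is a triple $s=(p',o',e')$ with $o'\in\{0,\dots,2W\}^3$ and $e'\in\{0,1\}^3$ non-constant. Every shallow configuration has the form $s[N]=(p',o'+Ne')$ with $N\in\mathbb N$. The initial ones have this form with $N=0$. Call $s$ *bad* if $(p',e')$ is not certified. Suppose that the wall in the statement is bad.

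*Phases.* A *phase* is a path between shallow configurations with only deep ones in between. By flatness, there is a finite set of schemes whose instances can replace all phases.

For walls $s,s'$, consider the pairs $(N,N')$ such that an instance leads from $s[N]$ to $s'[N']$. They form a finite union of linear sets, which we call *pieces*. A period $(n,n')$ of a piece gives a move from $n$ times the direction of $s$ to $n'$ times that of $s'$.

Consider a piece with $s'$ bad. By rules 1 and 2, if it has a period with $n'>0$, then that period has $n>0$, and $s$ is bad. Call such a piece *active*, and let $\alpha$ be its largest ratio $n'/n$. On an active piece, $N'\le\alpha N+O(1)$. On the other pieces ending in bad walls, $N'$ is bounded.

*Sizes.* By rule 3, the product of the ratios around any cycle of active pieces is at most $1$. For a bad wall $s$, let $w_s$ be the largest product along a path of active pieces starting at $s$, including the empty path. Rescale these numbers to be integers. Then $\alpha w_{s'}\le w_s$ for every active piece.

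Define the *size* of $s[N]$ as $w_sN$. There are constants $K,\eta>0$ such that every active piece increases size by at most $K$ and is of one of two kinds.

* If $\alpha w_{s'}<w_s$, it takes size $Z$ to size at most $(1-\eta)Z+K$.
* If $\alpha w_{s'}=w_s$, it has a period that raises both sizes by the same positive amount. Call such a piece *even*.

Let $P$ be a common multiple of these amounts. A phase in an even piece can be translated upwards by any multiple of $P$ in size.

*A repeatable cycle.* Choose $H$ with $H/K-1$ greater than $P$ times the number of walls. Choose $Z_0>(H+2K)/\eta$, larger than all sizes produced by inactive pieces at bad walls.

Take a path to the given wall at a size above $Z_0+H$, and split it into phases. Consider its last shallow configuration that is not bad with size above $Z_0$. All phases from there on are active. So the next configuration has size in $(Z_0,Z_0+K]$.

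Follow the path from this next configuration until the size first exceeds $Z_0+H$. Every phase on this stretch is even, since any other would take the size below $Z_0$. The size reaches a new maximum at least $H/K-1$ times. Two of these maxima are $s[N]$ and $s[N']$ on the same wall, with $N<N'$ and sizes congruent modulo $P$.

Translating the phases between them leads from $s[N+t(N'-N)]$ to $s[N+(t+1)(N'-N)]$, for every $t$. Rules 4 and 2 now show that $s$ is not bad, a contradiction. ∎

#### Sequences of configurations

An *exact family* is a sequence $(p,b+te)$, $t\in\mathbb N$, together with a scheme whose instances reach all its members from an initial configuration. This property is decidable. A vector is *generic* if its three entries are distinct.

**Lemma 18.** *Every sequence $(p,c_n)$ of reachable configurations has a subsequence such that, for all $n<m$, the direction $\bar c=c_m-c_n$ is certified at $p$, and one of the following holds:*

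*(a) $\bar c$ is not generic;*

*(b) $c_n+t\bar c$ is an exact family;*

*(c) all rational vectors sufficiently near $\bar c$ are certified at $p$.*

*Proof.* Suppose the depths are bounded. On a subsequence, $c_n=o+N_ne$ with $e\in\{0,1\}^3$ non-constant and $N_n$ constant or increasing. Rule 1 or Lemma 17 gives (a).

Otherwise, we may assume that the depths tend to infinity. After its last shallow configuration, a path to $c_n$ continues as a VASS run that starts at depth at most $4W$. By flatness, we may assume that these runs follow one scheme. Pass to a subsequence on which every exponent, and every gap at a checkpoint, is constant or strictly increasing. Treat constant exponents as fixed paths, and assume the other exponents are positive.

Let $z^0_n$ be the last checkpoint with a constant gap, and let $p_0$ be its vertex. Then $z^0_n=o+N_ne$, where $e$ raises just one gap and $N_n$ is constant or increasing. At all later checkpoints, both gaps increase strictly. In particular, the next checkpoint is
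$$z^1_n=o+N_ne+\ell_n\theta, \tag{2}$$
where $\theta$ is the effect of a VASS cycle and $\ell_n$ is increasing.

Fix $n<m$, and put $\bar N=N_m-N_n$. Extrapolate the starting point $z^0$ and all later exponents linearly from the indices $n$ and $m$. By (V2), this gives runs from $z^0_n+t\bar Ne$ to $c_n+t\bar c$. So $(p_0,\bar Ne)\Rightarrow(p,\bar c)$.

If $\bar N=0$, the starting point is fixed and reachable, which gives (b). If $\bar N>0$, then $(p_0,e)$ is certified by Lemma 17. Replace $\bar N$ by $\bar N+\varepsilon$, for a small rational $\varepsilon$ of either sign, and keep the exponents. Restrict $t$ to multiples of the denominator of $\varepsilon$. All later gaps still grow with $t$, so (V2) applies again.

In gap coordinates, this certifies $\bar c+\varepsilon e$. Both gaps of $\bar c$ are positive and one gap of $e$ is zero, so the two vectors are independent. Positive rational multiples of these directions therefore give (c). ∎

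#### Putting it together

**Definition 19.** A *separation certificate* consists of:

* a generic direction $\bar c$, certified at a forward vertex $(q,V)$;
* a possibly empty VASS cycle at this vertex and the ordering of $\bar c$, with effect $\theta$;
* for each register $i$, a backward vertex $(q,J_i)$ with $i\in J_i$, and one of the following.

**(S1)** A rational $\lambda\ge0$ and a direction $\bar d$ certified at $(q,J_i)$. The vector $\bar c+\lambda\theta$ must be generic with the ordering of $\bar c$, and $i$ must be the unique minimum of $\bar c+\lambda\theta+\bar d$ on $J_i$.

**(S2)** Exact families $c+t\bar c$ at $(q,V)$ and $d+t\bar d$ at $(q,J_i)$. For every $t$, register $i$ must be the unique minimum of their sum on $J_i$. The vector $c$ is the same for all registers using (S2).

Certificates can be recursively enumerated.

**Lemma 20.** *A three-register CRA is 3-separable if and only if it has a separation certificate.*

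*Proof.* Suppose there is a certificate. Let $c_t=c+t\bar c$ if (S2) is used, and otherwise take $c_t$ from Lemma 16. The depth of $c_t$ tends to infinity. A register satisfying (S2) is essential in $c_t$.

Suppose $i$ satisfies (S1). For large $t$, the cycle can be run $\lfloor\lambda t\rfloor$ times from $c_t$, since both ends of that run have linearly growing gaps. Lemma 16 gives a suffix summary $t\bar d+o(t)$, for which $i$ is then the unique minimum. The cycle preserves the ordering, so by (V1) register $i$ is essential in $c_t$.

Conversely, take witnesses $c_n$ of separability at one vertex, with depths tending to infinity. Apply the construction in Lemma 18. By (V1), we may replace $c_n$ by the checkpoint $z_n^1$, so that $c_n$ has the form (2).

For each $i$, choose a summary $d^i_n$ showing that $i$ is essential in $c_n$. Pass to a subsequence on which the backward vertices $(q,J_i)$ are fixed, and Lemma 18 holds for each $d^i_n$. We may also assume that each margin
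$$(c_n+d_n^i)(j)-(c_n+d_n^i)(i),\qquad j\in J_i\setminus\{i\},$$
is nondecreasing in $n$, since these margins are positive integers.

Fix $n<m$, and put $\bar c=c_m-c_n$ and $\bar d^i=d^i_m-d^i_n$. These directions are certified, and $\bar c$ is generic. Register $i$ is a minimum of $\bar c+\bar d^i$ on $J_i$, though possibly not the only one. Write $\bar c=\bar Ne+\bar\ell\theta$, where $\bar\ell>0$.

*Case $\bar N=0$.* Here $c_n+t\bar c$ is an exact family. For each $i$, we use the alternative of Lemma 18 that holds for $\bar d^i$.

* Under (b), condition (S2) holds, because the margins start positive and do not decrease.
* Under (c), slightly lower entry $i$ of $\bar d^i$. This gives (S1) with $\lambda=0$.
* Under (a), at most one register $j$ ties with $i$, since two ties would make $\bar d^i=-\bar c$ generic. If there is a tie, then $\bar d^i(j)-\bar d^i(i)=\bar c(i)-\bar c(j)\ne0$. Scaling $\bar d^i$ by a suitable factor near $1$ breaks it in favour of $i$. This gives (S1) with $\lambda=0$.

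*Case $\bar N>0$.* We build the certificate at the generic direction
$$\bar c'=\bar Ne+\tfrac12\bar\ell\theta.$$
By (V2), there are runs from $z_n^0+2t\bar Ne$ to $c_n+2t\bar c'$. So $\bar c'$ is certified, by Lemma 17 and rule 2.

Fix $i$, and obtain $\bar c^{\,i}$ from $\bar c$ by lowering entry $i$ by a small rational amount. Then $i$ is the unique minimum of $\bar c^{\,i}+\bar d^i$ on $J_i$. The vectors $e$ and $\theta$ are independent, so $\bar c^{\,i}=N'e+\ell'\theta$ with $(N',\ell')$ near $(\bar N,\bar\ell)$. For $\rho=\bar N/N'$, we have
$$\rho\,\bar c^{\,i}=\bar c'+\lambda\theta,\qquad \lambda=\rho\ell'-\bar\ell/2>0.$$
Thus (S1) holds with this $\lambda$ and the direction $\rho\bar d^i$. ∎

**Theorem 21.** *The register complexity of a CRA with at most three registers is computable.*

*Proof.* Given three registers, enumerate two-register CRAs, forks and separation certificates in parallel. Test each CRA for equivalence by Lemma 14. By Theorem 7 and Lemma 20, one of the searches succeeds, and it determines whether two registers suffice.

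To decide whether one register suffices, view the machine as a min-plus automaton with states $Q\times V$. It is decidable whether such an automaton has a deterministic equivalent [1]. ∎

## 5 Undecidability from Four Registers

We reduce from the halting problem for deterministic two-counter machines [14]. The counters start at zero, and we may assume that they are emptied before halting.

The simulation stores counters as differences between registers whose sum is constant. A wrong guess lowers that sum. Only a correct halting run can raise all these registers above an extra register that stays at zero.

**Definition 22.** Fix $k\ge3$ and a counter machine. Its CRA has registers $o,r_0,\dots,r_{k-1}$, all initially zero. Register $o$ never changes, and the output is the minimum of all registers. The control follows the program locations. For $j\in\{1,2\}$, the letters act as follows.

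* **Increment $j$.** Add $k-1$ to $r_j$, and subtract $1$ from every other $r_i$.
* **Decrement $j$, guessing that it is positive.** Subtract $k-1$ from $r_j$, and add $1$ to every other $r_i$. Then set $r_0:=\min(r_0,r_j)$.
* **Guess that counter $j$ is zero.** Set both $r_0$ and $r_j$ to $\min(r_0,r_j)$.
* **Restart**, at the halting location. Set every $r_i$ to $1+\min_l r_l$, and return to the initial location.

In addition, for each $i<k$, a letter $\lambda_i$ subtracts $1$ from $r_i$ without changing the location. A letter that does not fit the current location leads to a sink with output $\infty$.

**Theorem 23.** *For every $k\ge3$, it is undecidable whether a CRA with $k+1$ registers is equivalent to one with $k$ registers.*

*Proof.* We show that the function $f$ of Definition 22 needs $k+1$ registers exactly when the counter machine halts.

Consider a round that begins with every $r_i$ equal to $s$. Until a restart, $\sum_i r_i$ never increases. As long as all guesses are correct and no $\lambda_i$ occurs, $r_j-r_0$ equals $k$ times counter $j$. The first wrong guess or letter $\lambda_i$ strictly lowers the sum.

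Suppose the counter machine does not halt. At every restart the sum is then below $ks$, so $\min_i r_i\le s-1$. The next round therefore starts at a value at most $s$. It follows that $\min_i r_i\le0$ at all times, and $o$ can be removed.

Suppose it halts. Let $h$ spell its run, followed by the restart. From any valuation with $\min_i r_i=s$, reading $h$ sets every $r_i$ to $s+1$. The lower bound follows by monotonicity from the valuation $(s,\dots,s)$. The upper bound holds because the additions to each register before the restart total zero.

Assume that a $k$-register CRA $D$ computes $f$, and let $n$ be the factorial of its number of states. Put
$$u_*=h^{2n}\lambda_0^n\cdots\lambda_{k-1}^n,\qquad v_*=h^n,\qquad v_i=\lambda_i^n.$$
Obtain $u_i$ from $u_*$ by changing the exponent of $\lambda_i$ to $3n$. After $u_*$, every $r_l$ equals $n$. After $u_i$, the same holds except that $r_i=-n$. Writing $H_{\alpha\beta}=f(u_\alpha v_\beta)$, we get
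$$H_{**}=H_{*i}=H_{i*}=0,\qquad H_{ii}=-2n,\qquad H_{il}=-n\quad(i\ne l).$$
Thus $H_{\alpha\alpha}+H_{\beta\beta}<H_{\alpha\beta}+H_{\beta\alpha}$ for all distinct $\alpha,\beta$.

All $k+1$ strings $u_\alpha$ lead to the same state of $D$. Each $H_{\alpha\alpha}$ is attained through some register of $D$ at that state, and two indices $\alpha,\beta$ must use the same register. Exchanging their suffixes gives $H_{\alpha\beta}+H_{\beta\alpha}\le H_{\alpha\alpha}+H_{\beta\beta}$, a contradiction. ∎

Theorems 21 and 23 together prove Theorem 1.

## 6 Conclusion

Register minimization for tropical CRAs is decidable exactly when the input has at most three registers. With three registers, the obstacles to saving one are separation and forks, and both have finite certificates. With four, deciding whether one register is redundant already encodes halting.

Two questions remain open. Our algorithm is a parallel search, and we give no bound on its running time. We also do not decide whether a CRA with *more* than three registers is equivalent to one with two. For that problem, Lemma 14 certifies positive instances, and Lemmas 12 and 13 apply whenever the residuals lie on finitely many lines. What is missing is a certificate that they do not.
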